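# Blow-up for critical elliptic equations with no boundary control and no energy bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $\Delta_gu+hu=fu^{\frac{n+2}{n-2}}$ on a Riemannian manifold of dimension $n\ge4$, with no boundary condition and no energy bound. We prove the universal local estimate $|\nabla f|^{\frac{n-2}2}u\le C$ and a sharp sign condition at every blow-up point. At a nondegenerate critical point of $f$ we describe the blow-up by two-sided pointwise bounds. For $n\le6$ there is one bubble, and it obeys an exact balance law. For $n\ge7$ there is a tower of $O(\ln\ln\max u)$ bubbles, and we find the sharp constant. This removes the ground-state hypothesis from a theorem of Mesmar and Robert, and replaces their $L^2$-concentration hypothesis by a necessary and sufficient condition.

## 1. Introduction

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge4$, not necessarily complete. An example is the interior of a compact manifold with boundary. Write $\Delta_g=-\operatorname{div}_g\nabla$, let $S_g$ be the scalar curvature, and set
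$$a=\tfrac{n-2}2,\qquad p=\tfrac{n+2}{n-2},\qquad 2^*=p+1,\qquad c_n=\tfrac{n-2}{4(n-1)},\qquad c_0=n(n-2).$$
Throughout, the functions $u_k\in C^2(M)$ satisfy
$$\Delta_gu_k+h_ku_k=f_ku_k^p,\quad u_k>0,\qquad h_k\to h\ \text{in }C^0_{loc},\quad f_k\to f>0\ \text{in }C^2_{loc}.\tag{1.1}$$
Nothing else is assumed. We call $x_0\in M$ a *blow-up point* if $u_k(y_k)\to\infty$ for some $y_k\to x_0$. Define
$$\Phi=h-c_n\Big(S_g-\frac{n-4}2\,\frac{\Delta_gf}f\Big),\qquad U_\lambda(r)=\Big(\frac{\lambda}{\lambda^2+r^2}\Big)^a,\qquad U(y)=U_1(|y|).$$
The energy of one bubble at $x$ is $e(x)=c_0^{n/2}f(x)^{-a}\int_{\mathbb R^n}U^{2^*}$. The *scale* $\mu_k$ attached to a point $x_k$ is defined by
$$u_k(x_k)=(c_0/f_k(x_k))^{a/2}\mu_k^{-a}.$$

### 1.1. Known results

Mesmar and Robert [MR, Theorem 1] work on a compact manifold with boundary, with $f_k=f$, with $h_k\to h$ in $C^1$, and with $\Delta_g+h$ coercive. They assume that:

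- the maximum points $x_k$ tend to an interior point $x_0$, and $\nabla^2f(x_0)$ is nondegenerate;
- $u_k\to0$ in $L^2$;
- the energy is minimal, that is, $\int_Mfu_k^{2^*}\to e(x_0)$.

They prove that $\nabla f(x_0)=0$ and $d(x_k,x_0)=o(\mu_k)$, and they bound $u_k$ by one bubble plus a boundary term. They also prove $\Phi(x_0)=0$. For $n=4,5,6$ this last conclusion uses the further hypothesis of *$L^2$-concentration*: $\int_{M\setminus B_r(x_0)}u_k^2=o(\int_Mu_k^2)$ for all $r>0$.

The other results we know of require a closed manifold or a flat metric.

- **Closed manifolds.** For $f\equiv1$, Druet analysed bounded-energy blow-up [D1] and proved compactness when $h<c_nS_g$ [D2]. Finite towers exist for $n\ge7$ (Premoselli [P]). Malchiodi and Mayer [MM] treat subcritical approximations with $n\ge5$, $h=c_nS_g$, and $f$ Morse with $\Delta_gf\ne0$ at its critical points. They show that blow-up is isolated and simple, assuming bounded energy and zero weak limit.
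- **Flat metric, $h=0$.** Chen and Lin [CL1, CL2, CL3] developed a theory without energy bounds by moving planes, under flatness conditions on $f$. It includes the location of blow-up points, spherical Harnack inequalities, and blow-up with infinite energy. For constant $h>0$ and $n\le6$, see Lin and Prajapat [LPr].
- **Flat metric, general $h$.** For $n\ge5$, Zhang [Z] proved a local a priori bound when $\sum_i\partial_{ii}f$ is sufficiently large at the critical points of $f$, assuming $\max_{B_1}u\le C\max_{B_{1/3}}u$. He asked for the sharp threshold, and whether a Harnack inequality or an a priori bound holds for $n=4$.

### 1.2. New results

**Theorem A.** *Assume (1.1).*

1. *For every compact set $\Omega\subset M$ we have $\ \sup_k\sup_\Omega|\nabla f_k|^{\frac{n-2}2}u_k<\infty$.*
2. *Every blow-up point $x_0$ satisfies $\nabla f(x_0)=0$ and $\Phi(x_0)\ge0$.*

In particular, fix $h\in C^0$ and $0<f\in C^2$. Then all positive solutions obey one bound $|\nabla f|^au\le C$ on $\Omega$. They are uniformly bounded on $\Omega$ if $\Phi<0$ at the critical points of $f$ in $\Omega$.

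Following Schoen, we call a blow-up point $x_0$ *isolated* if, on some compact ball $\overline{B_{\delta_0}(x_0)}$, the functions $u_k$ have maximum points $x_k\to x_0$ and satisfy $d(x,x_k)^au_k(x)\le C$. In the statements below, $\mu_k$ is the scale of $x_k$.

**Theorem B.** *A blow-up point $x_0$ is isolated in each of the following cases:*

*(i) $\nabla^2f(x_0)$ is nondegenerate;*

*(ii) $\limsup_k\int_{B_r(x_0)}f_ku_k^{2^*}<2e(x_0)$ for some $r>0$.*

*In case (i) we also have $d(x_k,\xi_k)=o(\mu_k)$, where $\xi_k$ is the critical point of $f_k$ near $x_0$.*

Put $\ell_k=\ln(1/\mu_k)$ if $n=4$, and $\ell_k=1$ if $n\ge5$. Put $\omega_k=\mu_k^{2-a}\ell_k$. Thus $\omega_k$ equals $\mu_k\ln(1/\mu_k)$, $\mu_k^{1/2}$, $1$ for $n=4,5,6$ respectively. We write $X\asymp Y$ for $C^{-1}Y\le X\le CY$ with $C$ independent of $k$.

**Theorem C.** *Let $x_0$ be an isolated blow-up point and let $\delta>0$ be small enough. Put*
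$$\theta_k=\max_{\partial B_\delta(x_0)}u_k,\qquad \mathcal E_k=\int_{B_\delta(x_0)}f_ku_k^{2^*}.$$
*For large $k$ there are scales $\mu_k=\lambda_{k,1}<\dots<\lambda_{k,m_k}\le\delta$ such that*
$$u_k(x)\asymp\sum_{i=1}^{m_k}U_{\lambda_{k,i}}(d(x,x_k))+\theta_k\qquad\text{on }B_\delta(x_0).\tag{1.2}$$

1. *Let $n\in\{4,5,6\}$. Then $m_k=1$ and $\theta_k=O(\omega_k)$. Every subsequential limit $u_\infty$ of $u_k/\omega_k$ in $C^1_{loc}(B_{2\delta}(x_0)\setminus\{x_0\})$ extends continuously to $x_0$, and*
$$u_\infty(x_0)=b_n\Big(\frac{c_0}{f(x_0)}\Big)^{a/2}\Phi(x_0),\qquad b_4=\frac12,\quad b_5=\frac\pi{24},\quad b_6=\frac1{48}.\tag{1.3}$$
2. *Let $n\ge7$, and put $q=\frac{n-6}{n-2}$ and $m_k^*=\frac{\ln\ln(1/\mu_k)}{\ln(1/q)}$. Then*
$$\lambda_{k,i+1}\ge C^{-1}\lambda_{k,i}^q,\qquad m_k\le m_k^*+C,\qquad \mathcal E_k\le Cm_k.$$
*Along any subsequence with $m_k\to\infty$ we have $\mathcal E_k/m_k\to e(x_0)$. Under (ii) we have $m_k=1$.*
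3. *If $n\ge7$ and $\Phi(x_0)>0$, then $\lambda_{k,i+1}\asymp\lambda_{k,i}^q$, $\ m_k=m_k^*+O(1)$, and $\theta_k\asymp1$.*

**Corollary D.** *Let $x_0$ be a blow-up point satisfying either (i) or (ii).*

- *For $n\ge7$, we have $\Phi(x_0)=0$ if either $u_k\to0$ in $L^2(B_\delta(x_0))$ or $\liminf\mathcal E_k/m_k^*<e(x_0)$. In particular, bounded energy suffices.*
- *For $n=4,5,6$, we have $\Phi(x_0)=0$ if and only if $\|u_k\|_{L^2(B_\delta(x_0))}=o(\omega_k)$. This condition follows from $L^2$-concentration.*

Thus the fast convergence in [MR] needs no hypothesis on the energy or on the $L^2$ norm. The identity $\Phi(x_0)=0$ needs only one of the two hypotheses "nondegenerate Hessian" and "minimal energy". For $n=6$ it does not need $L^2$-concentration. Coercivity and $C^1$ convergence of $h_k$ are never needed.

The following examples show that these results are sharp.

**Proposition E.** *On $\mathbb R^n$ let $h$ be constant and let $f=c_0(1+b|x|^2)$ with $b\neq0$. Suppose that $\Phi(0)=h-c_nn(n-4)b>0$. Then there is $r_0>0$ such that, for every $\mu>0$, the radial solution with $u(0)=\mu^{-a}$ exists and is positive on $\overline{B_{r_0}}$.*

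Letting $\mu\to0$ and applying Theorems B and C gives the following.

- The exponent in Theorem A(1) cannot be lowered, as one sees at $|x|=\mu$.
- For $n\ge7$, the bound $m_k\le m_k^*+C$ is attained.
- For $n=4,5$ and $h>0$, these solutions satisfy on a small ball all hypotheses of [MR] except $L^2$-concentration, and yet $\Phi(0)\neq0$. So an additional hypothesis is needed exactly in dimensions 4 and 5.
- For $n\ge5$, the sharp threshold in Zhang's problem is $\sum_i\partial_{ii}f>\frac{8(n-1)}{(n-2)(n-4)}hf$, and his hypothesis on the maxima is unnecessary. For $n=4$ and $h>0$ his question has a negative answer, since $\sup u\cdot\inf u\asymp\ln(1/\mu)$ on a small ball, however large $b$ is.

**Method.** The main tool is Proposition 3.1. It applies to a bubble about whose surroundings nothing is known. The nonlinear remainder is nonnegative by convexity, and the dilation Jacobi field is positive outside the core of the bubble. One test function therefore controls all other bubbles, and the boundary values, at once.

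The compactness argument in Step 1 of its proof is an $L^1$ version of one in [CL1]. A related scheme, combining Green's identity, an $L^1$ estimate and a quadratic bound on the remainder, is used in [Y] for isolated singularities of the Yamabe equation. There $\nabla f\equiv0$ and $\Phi\equiv0$, so Theorem A is vacuous in that setting.

## 2. Preliminaries

On $\mathbb R^n$ write $\Delta=-\sum\partial_{ii}$ and $\langle y\rangle=(1+|y|^2)^{1/2}$, so that $\Delta U=c_0U^p$. We use two classical facts.

**(F1)** [CGS] The positive solutions of $\Delta w=c_0w^p$ on $\mathbb R^n$ are the functions $U_s(|\cdot-z|)$. A positive solution on $\mathbb R^n\setminus\{0\}$ either extends smoothly to $\mathbb R^n$ or is radial.

**(F2)** [CL1, Lemma 2.4] A solution of $\Delta\phi=pc_0U^{p-1}\phi$ that tends to $0$ at infinity is a linear combination of the $\partial_jU$ and $y\cdot\nabla U+aU$. Hence it vanishes if $\phi(0)=0$ and $\nabla\phi(0)=0$.

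We also use the Harnack inequality and the standard interior estimate
$$\|\phi\|_{C^{1,\alpha}(B_1)}\le C\big(\|\phi\|_{L^1(B_2)}+\|E\|_{L^\infty(B_2)}\big)$$
for $-\operatorname{div}(A\nabla\phi)+V\phi=E$, with $A$ smooth and uniformly elliptic and $V$ bounded.

**Coordinates.** Let $x_k\to x_0$. As in [LP, §5], choose $\varphi_k=1+(\text{a quadratic form in normal coordinates at }x_k)$ so that $g_k=\varphi_k^{p-1}g$ has zero Ricci tensor at $x_k$. Use $g_k$-normal coordinates $x$ at $x_k$, with convergent frames. They are defined on a fixed ball, the metrics converge smoothly there, and $d(x,x_k)=|x|(1+O(|x|^2))$.

By conformal covariance, $u=(f_k(x_k)/c_0)^{a/2}u_k/\varphi_k$ solves
$$Lu:=-\operatorname{div}(A\nabla u)+Hu=Fu^p,\qquad u(0)=\mu^{-a}.\tag{2.1}$$
Here and below we often omit the index $k$. The coefficients are
$$J=\sqrt{\det g_k},\quad A=Jg_k^{-1},\quad H=J\big[c_nS_{g_k}+\varphi_k^{1-p}(h_k-c_nS_g)\big],\quad F=\frac{c_0Jf_k}{f_k(x_k)}.$$
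The Gauss lemma and the vanishing of the Ricci tensor give
$$A(x)x=J(x)x,\qquad J=1+O(|x|^3),\qquad A=I+P_k(x)+O(|x|^3).\tag{2.2}$$
These expansions can be differentiated. The matrices $P_k\to P$ are homogeneous quadratic in $x$, with $\operatorname{tr}P\equiv0$ and $P(x)x\equiv0$.

Moreover $F(0)=c_0$ and $|\nabla F(0)|\asymp|\nabla f_k(x_k)|$. As $k\to\infty$ and $x\to0$,
$$H(x)\to H_0:=(h-c_nS_g)(x_0),\qquad\nabla^2F(x)\to D:=c_0\nabla^2f(x_0)/f(x_0).\tag{2.3}$$
For $n=4$ we have $\Phi(x_0)=H_0$. For $n\ge5$, Beta integrals give $\int|y|^2U^{2^*}=\frac{n(n-4)}{4(n-1)(n-2)}\int U^2$, and hence
$$H_0\int U^2-\frac a{n^2}\operatorname{tr}D\int|y|^2U^{2^*}=\Phi(x_0)\int U^2.\tag{2.4}$$

**Peaks.** A *peak* is a convergent sequence of critical points $x_k$ of $u_k$, possibly along a subsequence, such that $\mu_k\to0$ and
$$v_k(y):=\mu^au(\mu y)\to U\quad\text{in }C^1_{loc}(\mathbb R^n).$$
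By (F1) and interior estimates, the maximum points at an isolated blow-up point form a peak.

**Lemma 2.1.** *Let $\chi_k\ge0$ be uniformly bounded, uniformly Lipschitz, and supported in a fixed compact set. If $\max\chi_k^au_k\to\infty$, then there is a peak with $\chi_k(x_k)/\mu_k\to\infty$.*

*Proof.* Let $y_k$ maximize $\chi_k^au_k$, and let $\nu_k$ be its scale. Then $\nu_k=o(\chi_k(y_k))$. For each fixed $R$, the Lipschitz bound gives $u_k\le(1+o(1))u_k(y_k)$ on $B_{R\nu_k}(y_k)$. By (F1), a subsequence of the normalized rescalings at $y_k$ converges to $U$ in $C^1_{loc}$. Since $U$ has a strict maximum at $0$, there are local maxima $x_k$ of $u_k$ with $d(x_k,y_k)=o(\nu_k)$. They form the required peak. ∎

Every blow-up point is the limit of a peak. To see this, take $\chi_k=(r_k-d(\cdot,y_k))^+$ with $r_k=u_k(y_k)^{-1/(2a)}$.

## 3. An estimate valid at every peak

Fix a peak $x_k\to x_0$. Call a sequence $\delta_k\to0$ *admissible* if $\delta_k\ge(\ln(1/\mu_k))^{-1/4}$. Fix such a sequence and put $T=\delta_k/\mu$. Then
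$$T^{2-n}=o(\mu^2\ell),\qquad\ln T\sim\ln(1/\mu).$$
On $B_T$ we have $\mathcal Lv=Kv^p$, where
$$\mathcal L=-\operatorname{div}(A(\mu y)\nabla\,\cdot)+\mu^2H(\mu y),\qquad K(y)=F(\mu y).$$
The difference $\phi=v-U$ satisfies $\phi(0)=0$, $\nabla\phi(0)=0$, and
$$\mathcal L\phi=pKU^{p-1}\phi+N+E,\tag{3.1}$$
where
$$N=K(v^p-U^p-pU^{p-1}\phi),\qquad E=KU^p-\mathcal LU.$$
By convexity, $N\ge0$. Put $W=U-U_1(T)\ge0$ and
$$\beta=\int_{B_T}WN+(n-2)T^{1-n}\int_{\partial B_T}v\ \ge0,\qquad \Lambda=\max_{1\le R\le T}R^{-n}\int_{B_R}|\phi|.$$

**Proposition 3.1.** *Let $I_4=|\mathbb S^3|$, and $I_n=a^{-1}\int U^2$ for $n\ge5$. Then:*

*(a) $\beta=(I_n\Phi(x_0)+o(1))\mu^2\ell$;*

*(b) $\Lambda=O(\mu^2\ell)$;*

*(c) $|\nabla f_k(x_k)|=o(\mu)$.*

*Proof.* Put $\sigma=\mu|\nabla F(0)|$ and $\varepsilon=\beta+\sigma+\mu^2\ell$. We do not yet know that $\varepsilon$ is small.

Since $U$ is radial, (2.2) gives $\mathcal LU=c_0U^p+\mu^2HU+O(\mu^3|y|U)$. As $\mu|y|\le\delta_k\to0$, (2.3) yields, uniformly on $B_T$,
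$$E=\mu(\nabla F(0)\cdot y)U^p+\mu^2\Big(\tfrac12D(y,y)U^p-H_0U\Big)+o(\mu^2U).\tag{3.2}$$
In particular $|E|\le C\varepsilon$ and $\int_{B_T}U|E|\le C\varepsilon$. For any function $\zeta$,
$$|\mathcal L\zeta-\Delta\zeta|\le C\mu^2\big(|\zeta|+|y||\nabla\zeta|+|y|^2|\nabla^2\zeta|\big).\tag{3.3}$$
A dyadic decomposition gives
$$\int_{B_T}\langle y\rangle^{-\gamma}|\phi|\le\begin{cases}C\Lambda T^{n-\gamma},&0\le\gamma<n,\\ C\Lambda,&\gamma>n.\end{cases}\tag{3.4}$$

**Step 1: $\Lambda=O(\varepsilon)$.** For $1\le R\le T$ let
$$\zeta_R=(R^2+|y|^2)^{-a}-(R^2+T^2)^{-a}.$$
Comparing radial derivatives shows that $0\le\zeta_R\le\zeta_1=W$. Also $\zeta_R\le R^{-1}\langle y\rangle^{3-n}$, and
$$\Delta\zeta_R=c_0R^2(R^2+|y|^2)^{-a-2}\ge cR^{-n}1_{B_R}.$$
Kato's inequality and Green's formula give
$$\int_{B_T}|\phi|\,\mathcal L\zeta_R\le\int_{B_T}\zeta_R|\mathcal L\phi|+CT^{1-n}\int_{\partial B_T}|\phi|.$$
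We insert (3.1) on the right. The terms containing $N$ and $E$, and the boundary term, are $O(\varepsilon)$. By (3.4), $\int\zeta_RU^{p-1}|\phi|\le C\Lambda/R$. By (3.3) and (3.4), replacing $\mathcal L\zeta_R$ by $\Delta\zeta_R$ on the left costs at most $C\mu^2\int U|\phi|\le C\delta_k^2\Lambda$. Therefore
$$R^{-n}\int_{B_R}|\phi|\le C(R^{-1}+\delta_k^2)\Lambda+C\varepsilon\qquad(1\le R\le T).\tag{3.5}$$

On each fixed ball, $\phi\to0$ uniformly and $N=O(\phi^2)$. So we may treat $N$ as a small potential times $\phi$, and interior estimates give
$$\|\phi\|_{C^{1,\alpha}(B_R)}\le C_R(\Lambda+\varepsilon)\quad\text{for fixed }R.\tag{3.6}$$
Suppose that $\varepsilon/\Lambda\to0$ along a subsequence. Then a further subsequence of $\phi/\Lambda$ converges in $C^1_{loc}$ to a solution $\phi_\infty$ of $\Delta\phi_\infty=pc_0U^{p-1}\phi_\infty$, with $\phi_\infty(0)=0$ and $\nabla\phi_\infty(0)=0$.

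By (3.5), $R^{-n}\int_{B_R}|\phi_\infty|\le C/R$. Interior estimates on $B_{|y|/2}(y)$ then give $\phi_\infty(y)=O(1/|y|)$, so $\phi_\infty=0$ by (F2). But (3.5) also shows that the maximum defining $\Lambda$ is attained at bounded radii, so $\phi_\infty\ne0$. This contradiction proves $\Lambda=O(\varepsilon)$.

Now (3.6) and $\phi\to0$ give $\int_{B_R}N=o(\varepsilon)$ for each fixed $R$. Also $\int_{B_T\setminus B_R}\langle y\rangle^{-1}WN\le\varepsilon/R$. Hence
$$\int_{B_T}\langle y\rangle^{-1}WN=o(\varepsilon).\tag{3.7}$$

**Step 2: dilations.** If $Z$ vanishes on $\partial B_T$, then (3.1) and Green's formula give
$$\int_{B_T}Z(N+E)=\int_{B_T}\phi\,(\mathcal LZ-pKU^{p-1}Z)+\int_{\partial B_T}\phi\,J\partial_rZ.\tag{3.8}$$
Put $W_1=\langle y\rangle^{-n}-(1+T^2)^{-n/2}$. The mean value theorem gives $0\le W_1\le C\langle y\rangle^{-2}W$. The function
$$Z_0=-a^{-1}(y\cdot\nabla U+aU)=U-2\langle y\rangle^{-n}$$
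solves $\Delta Z_0=pc_0U^{p-1}Z_0$. Take $Z=Z_0-Z_0|_{\partial B_T}=W-2W_1$. By (3.7),
$$\int ZN=\int WN+o(\varepsilon).$$
Since $v>0$ and $\partial_rZ=-(n-2+o(1))T^{1-n}$ on $\partial B_T$, the boundary term in (3.8) equals
$$-(n-2)T^{1-n}\int_{\partial B_T}v+o(\varepsilon).$$
Using (3.3), $|K-c_0|\le C\mu|y|$, and $\mu\le1/T$, we find
$$|\mathcal LZ-pKU^{p-1}Z|\le C\mu^2\langle y\rangle^{2-n}+CT^{-1}\langle y\rangle^{-n-1}.\tag{3.9}$$
By (3.4), the first term on the right of (3.8) is $O((\delta_k^2+T^{-1})\Lambda)=o(\varepsilon)$. Thus $\beta=-\int ZE+o(\varepsilon)$.

To compute $\int ZE$, note that the first term of (3.2) is odd. For $n\ge5$, integration by parts gives
$$\int UZ_0=\frac1a\int U^2,\qquad\int|y|^2U^pZ_0=\frac2n\int|y|^2U^{2^*},$$
and we use dominated convergence and (2.4). For $n=4$ we have $\int_{B_T}UZ=|\mathbb S^3|\ln T+O(1)$, and the term containing $D$ contributes $O(\mu^2)$. In both cases
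$$\beta=I_n\Phi(x_0)\mu^2\ell+o(\varepsilon).\tag{3.10}$$

**Step 3: translations.** Take $Z=y_jW_1$, and note that $y_j\langle y\rangle^{-n}$ is a multiple of $\partial_jU$. We have $|Z|\le C\langle y\rangle^{-1}W$, and $|\partial_rZ|\le CT^{-n}$ on $\partial B_T$. Estimate (3.9) holds with an extra factor $\langle y\rangle^{-1}$ on the right. So the right side of (3.8) is $O(\varepsilon/T)$.

The second term of (3.2) is even, and $\langle y\rangle^{-1}U^2$ is integrable because $n\ge4$. Hence
$$\int ZE=(c+o(1))\mu\,\partial_jF(0)+o(\mu^2)\quad\text{with }c>0.$$
It follows that
$$\sigma\le C\int_{B_T}\langle y\rangle^{-1}WN+C\varepsilon/T+o(\mu^2).\tag{3.11}$$
By (3.7), $\sigma=o(\varepsilon)$. Together with (3.10), this gives $\varepsilon=O(\mu^2\ell)$. This proves (a) and (b). It also proves (c) when $n\ge5$.

Every sequence $r_k\to0$ lies below an admissible one. So (b) implies, for every peak,
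$$\int_{|x|<r_k}|u-U_\mu(|x|)|\,dx=O(r_k^n\omega_k)\qquad\text{whenever }\mu_k\le r_k\to0.\tag{3.12}$$

**Step 4: proof of (c) for $n=4$.** Put $R=\ell^2$ and $r=R\mu$. We claim that $v\le C$ on $B_{R+1}$.

Otherwise, along a subsequence, there are points $z_k$ with $d(z_k,x_k)\le2r$ and $\mu u_k(z_k)\to\infty$. Lemma 2.1 with $\chi_k=(\mu-d(\cdot,z_k))^+$ gives a second peak $x_k'$, with scale $\mu'=o(\mu)$ and $d(x_k,x_k')\le3r$. Apply (3.12) at $x_k$ with radius $r$, and at $x_k'$ with radius $5r$. The second ball contains the first, so
$$c\mu r^2-o(r^4)\le\int_{|x|<r}u\le C\mu'r^2+o(r^4).$$
This is impossible, since $r^2=o(\mu)$. The claim follows.

Hence $N\le C\phi^2\le C|\phi|$ on $B_{R+1}$. Interior estimates on unit balls give $|\phi|\le C\varepsilon R^4$ on $B_R$. Therefore
$$\int_{B_T}\langle y\rangle^{-1}WN\le C\varepsilon^2R^{12}+\varepsilon/R=o(\mu^2).$$
Now (3.11) gives $\sigma=o(\mu^2)$, which is (c). ∎

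## 4. Proofs of Theorems A and B

**Proof of Theorem A.** Suppose that (1) fails. Apply Lemma 2.1, along a subsequence, with $\chi_k=\chi|\nabla f_k|$, where $\chi$ is a cutoff equal to $1$ on $\Omega$. We obtain a peak with $|\nabla f_k(x_k)|/\mu_k\to\infty$. This contradicts Proposition 3.1(c).

For (2), take a peak converging to $x_0$. Then (c) gives $\nabla f(x_0)=0$. Since $\beta\ge0$, (a) gives $\Phi(x_0)\ge0$. ∎

**Proof of Theorem B.** It suffices to find $\delta_0>0$ and points $\xi_k\to x_0$ with
$$d(x,\xi_k)^au_k(x)\le C\quad\text{on }\overline{B_{\delta_0}(x_0)}.\tag{4.1}$$
Indeed, the maximum points $x_k$ then satisfy $d(x_k,\xi_k)\le C\mu_k\to0$. Hence
$$d(x,x_k)^au_k\le C\big(d(x,\xi_k)^a+\mu_k^a\big)u_k\le C.$$

*Case (i).* By Theorem A(2), $x_0$ is a critical point of $f$. By nondegeneracy and $C^2$ convergence, $f_k$ has a critical point $\xi_k\to x_0$, and $|\nabla f_k(x)|\ge c\,d(x,\xi_k)$ on a fixed ball. Theorem A(1) gives (4.1). Proposition 3.1(c) then gives $d(x_k,\xi_k)=o(\mu_k)$.

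*Case (ii).* Choose $\delta_0<r/3$ so small that $\overline{B_{3\delta_0}(x_0)}$ is compact and the $\limsup$ in (ii) is less than $2\inf_{B_{3\delta_0}(x_0)}e$. It suffices to prove (4.1) along a further subsequence of any given subsequence. So let $\xi_k\to x_0$ be a peak, with scale $\nu_k$.

If (4.1) fails, apply Lemma 2.1 with
$$\chi_k=\min\{d(\cdot,\xi_k),\,(2\delta_0-d(\cdot,x_0))^+\}.$$
We obtain a peak $x_k'\in B_{2\delta_0}(x_0)$ with $d(x_k',\xi_k)/\mu_k'\to\infty$. Since the rescalings at $\xi_k$ converge locally uniformly, we also have $d(x_k',\xi_k)/\nu_k\to\infty$. For each $R$, the balls $B_{R\nu_k}(\xi_k)$ and $B_{R\mu_k'}(x_k')$ are thus eventually disjoint. Letting $k\to\infty$ and then $R\to\infty$, they carry total energy at least $2\inf e$. This is a contradiction. ∎

## 5. Proof of Theorem C

We use the coordinates of Section 2 at the maximum points $x_k$. Isolation and Proposition 3.1(c) give, on a fixed ball,
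$$u\le C(\mu+|x|)^{-a},\qquad|\nabla F(0)|=o(\mu).\tag{5.1}$$
Let $\bar u(r)$ be the mean of $u$ over $|x|=r$, and put $\psi(r)=r^a\bar u(r)\le C$. Since $Fu^{p-1}\le C|x|^{-2}$, the Harnack inequality and interior estimates give
$$u(x)\asymp\bar u(r),\qquad r|\nabla u(x)|\le C\bar u(r)\qquad(r/2\le|x|\le2r).\tag{5.2}$$
In particular $\theta_k\asymp\bar u(\delta)$.

Put $G=\frac12A(\nabla u,\nabla u)-\frac1{2^*}Fu^{2^*}$. Multiplying (2.1) by $x\cdot\nabla u+au$ and by $\partial_ju$ gives the two Pohozaev identities
$$\begin{aligned}Q(r)&:=\int_{\partial B_r}\big[rG-(x\cdot\nabla u+au)J\partial_ru\big]\\&=\int_{B_r}\Big[-Hu(x\cdot\nabla u+au)+\tfrac12(x\cdot\nabla A)(\nabla u,\nabla u)-\tfrac1{2^*}(x\cdot\nabla F)u^{2^*}\Big]\end{aligned}\tag{5.3}$$
and
$$\int_{B_r}\Big[Hu\,\partial_ju-\tfrac12\partial_jA(\nabla u,\nabla u)+\tfrac1{2^*}\partial_jF\,u^{2^*}\Big]=\int_{\partial B_r}\Big[J\partial_ru\,\partial_ju-\tfrac{x_j}rG\Big].\tag{5.4}$$
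By (5.2), $|Q(r)|\le C\psi(r)^2$, and the right side of (5.4) is $O(\psi(r)^2/r)$. By (5.1) and (5.2), the second line of (5.3) shows that $|Q(r)|\le Cr^2$ for $r\ge\mu$.

### 5.1. The decomposition (1.2)

**Lemma 5.1.** *There are $\eta\in(0,2^{-a})$, $\delta_1>0$ and $C$ such that, for $0<s\le r\le t\le\delta_1$,*
$$\bar u(r)\ge C^{-1}\big[\bar u(s)(s/r)^{n-2}+\bar u(t)\big].$$
*If $\psi\le\eta$ on $[s,t]$, then also $\bar u(r)\le C\big[\bar u(s)(s/r)^{n-2}+\bar u(t)\big]$.*

*Proof.* Put $V=Fu^{p-1}$. Both $L$ and $L-V$ satisfy the maximum principle, because $u$ is a positive supersolution of each. By (2.2),
$$Lr^{-\gamma}=\big(\gamma(n-2-\gamma)+O(r^2)\big)r^{-\gamma-2}.$$
For small $\delta_1$, the function $r^{2-n}(1-r/2t)$ is a subsolution of $L$ on $s\le r\le2t$, and $1+r^2/t^2$ is a subsolution on $B_t$. Comparison and (5.2) give the lower bound.

Now suppose $\psi\le\eta$ on $[s,t]$, so that $r^2V\le C\eta^{p-1}$ there. For small $\eta$, the functions $r^{-a/2}$ and $r^{-3a/2}$ are supersolutions of $L-V$. Hence $\psi(r)\le C\eta[(s/r)^{a/2}+(r/t)^{a/2}]$. Since $(p-1)a=2$, this gives
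$$r^2V\le C\eta^{p-1}(s/r+r/t).$$
Each of the two functions $\zeta=r^{2-n}(2-s/r+r/t)$ and $\zeta=2+s/r-r/t$ satisfies
$$L\zeta\ge\tfrac16r^{-2}(s/r+r/t)\,\zeta.$$
Here we used $n\ge4$ and $r^2\le\delta_1^2r/t$. For small $\eta$ both are supersolutions of $L-V$, and comparison gives the upper bound. ∎

**Lemma 5.2.** *Suppose that $\mu_k\le\lambda_k\to0$ and $\psi(\lambda_k)\ge\eta$. Then, along a subsequence,*
$$w_k:=\lambda_k^au(\lambda_k\,\cdot)\to w=U_s(|\cdot-z|)\quad\text{in }C^1_{loc}(\mathbb R^n\setminus\{0\})$$
*for some $s>0$ and $z\in\mathbb R^n$. Moreover $w\le C_1|y|^{-2a}$, where $C_1\ge1$ does not depend on the sequence $(\lambda_k)$.*

*Proof.* By (5.1) and (5.2), a subsequence converges to a positive solution $w\le C|y|^{-a}$ of $\Delta w=c_0w^p$ on $\mathbb R^n\setminus\{0\}$. By (F1), either $w$ has the stated form or $w$ is radial.

In the radial case, $Y(t)=e^{at}w(e^t)$ solves $Y''=a^2Y-c_0Y^p$. Since $Q(\lambda_k)\to0$, its conserved energy $\frac12Y'^2-\frac{a^2}2Y^2+\frac{c_0}{2^*}Y^{2^*}$ is zero. So $Y=(2\cosh(t-t_0))^{-a}$, and $w$ again has the stated form.

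The bound $w\le C|y|^{-a}$ forces $|z|\le Cs$, so $w\asymp U_s(|y|)$. Then $\bar w(1)\ge\eta$ forces $s\asymp1$. This gives the last assertion. ∎

Fix $R_0\ge2$ with $C_1R_0^{-a}\le\eta/2$, and take $\delta<\min\{1,\delta_1/4\}$. Note that $\psi(\mu)\to2^{-a}>\eta$. Define $\lambda_1=\mu$ and
$$\lambda_{i+1}=\min\{r\in[R_0\lambda_i,\delta]:\psi(r)\ge\eta\},$$
as long as this set is nonempty. Let $m=m_k$ be the last index obtained, and put $\lambda_{m+1}=\delta$. By Lemma 5.2 and the choice of $R_0$, for any indices $i=i_k\le m_k$,
$$\lambda_i\to0\quad\Longrightarrow\quad\lambda_{i+1}/\lambda_i\to\infty.\tag{5.5}$$

We use (5.2) on $[\lambda_i,R_0\lambda_i]$ and Lemma 5.1 on the rest of $[\lambda_i,\lambda_{i+1}]$. Together with the lower bound of Lemma 5.1, this gives
$$\bar u(r)\asymp\lambda_i^ar^{2-n}+\bar u(\lambda_{i+1})\qquad(\lambda_i\le r\le\lambda_{i+1},\ 1\le i\le m).\tag{5.6}$$
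For $i\le m$ we have $\lambda_i^{-a}\asymp\bar u(\lambda_i)\ge c\,\bar u(\delta)$. The scales $\lambda_1,\dots,\lambda_m$ grow at least geometrically, and $u\asymp\mu^{-a}$ on $B_\mu$. Summing geometric series, we see that (5.6) and (5.2) give (1.2).

### 5.2. Dimensions 4, 5 and 6

Let $\delta_k$ be admissible, and use the notation of Section 3. By (5.1) and (3.2),
$$\mathcal L\phi=V\phi+E,\qquad|V|\le C\langle y\rangle^{-2},\qquad|E|\le C\mu^2\langle y\rangle^{-2}.$$
Apply Proposition 3.1(b) with $2\delta_k$, and use interior estimates on $B_{\langle y\rangle/2}(y)$. With $\tau=\mu^2\ell$, we obtain
$$|\phi|\le C\tau\quad\text{on }B_T.\tag{5.7}$$
Since $p\ge2$, we have $N\le C(U^{p-2}\phi^2+|\phi|^p)$. Using $n\le6$ and $\mu T\to0$, we get
$$\int_{B_T}WN\le C\tau^2\int_{B_T}\langle y\rangle^{-4}+C\tau^pT^2=o(\tau).$$
Proposition 3.1(a) now reads
$$\bar u(\delta_k)=(b_n\Phi(x_0)+o(1))\,\omega_k,\qquad b_n=\frac{I_n}{(n-2)|\mathbb S^{n-1}|}.\tag{5.8}$$
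The values of $b_n$ in (1.3) follow from $\int_0^\infty\frac{r^4\,dr}{(1+r^2)^3}=\frac{3\pi}{16}$ and $\int_0^\infty\frac{r^5\,dr}{(1+r^2)^4}=\frac16$.

Estimate (5.7) holds for every admissible sequence. It follows that, on some *fixed* ball and for large $k$,
$$|u-U_\mu(|x|)|\le C\omega_k.\tag{5.9}$$
Indeed, otherwise $|u-U_\mu|/\omega_k\to\infty$ along a subsequence at some points $z_k\to0$. An admissible $\delta_k>|z_k|$ then contradicts (5.7).

By (5.9), for small $\delta$ we have $\psi\le R_0^{-a}+C\delta^a<\eta$ on $[R_0\mu,\delta]$. So $m_k=1$.

Since $\mu^a=o(\omega_k)$, (5.9) also gives $\theta_k=O(\omega_k)$. It shows that $u_k/\omega_k$ is precompact in $C^1_{loc}(B_{2\delta}(x_0)\setminus\{x_0\})$, with bounded limits. A limit $u_\infty\ge0$ solves $\Delta_gu_\infty+hu_\infty=0$ if $n=4,5$, and $\Delta_gu_\infty+hu_\infty=fu_\infty^2$ if $n=6$. Being bounded, it extends across $x_0$ as a $C^1$ weak solution. Choosing $\delta_k\to0$ slowly enough in (5.8) gives (1.3). This proves part 1.

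### 5.3. Dimensions $n\ge7$

**Lemma 5.3.** *Let $i=i_k\le m_k$, and suppose that $\lambda:=\lambda_i\to0$. Put $\lambda'=\lambda_{i+1}$. Then $(\lambda/\lambda')^a=O(\lambda^2)$. If $\Phi(x_0)>0$, then $(\lambda/\lambda')^a\asymp\lambda^2$.*

*Proof.* We may pass to subsequences. Let $w_k\to w=U_s(|\cdot-z|)$ be as in Lemma 5.2, and put $\rho=\sqrt{\lambda\lambda'}$. By (5.5), $\lambda\ll\rho\ll\lambda'$. By (5.1), (5.2) and (5.6),
$$w_k+|y||\nabla w_k|\le C\min\{|y|^{-a},|y|^{-2a}\}\quad\text{for }|y|\le\rho/\lambda.\tag{5.10}$$
In particular,
$$|Q(\rho)|\le C\psi(\rho)^2\le C(\lambda/\lambda')^a.\tag{5.11}$$

*The interior side of (5.3).* By (5.10) and $|\nabla F(0)|=o(\lambda)$, dominated convergence gives
$$\frac{Q(\rho)}{\lambda^2}\to\int_{\mathbb R^n}\Big[-H_0w(y\cdot\nabla w+aw)+P(y)(\nabla w,\nabla w)-\tfrac1{2^*}D(y,y)w^{2^*}\Big].$$
The first term integrates to $H_0s^2\int U^2$. For the second, write $y=z+y'$ and expand $P$ in $y'$, noting that $\nabla w$ is parallel to $y'$. The constant part contributes zero because $\operatorname{tr}P=0$. The linear part is odd. The quadratic part vanishes because $P(y')y'=0$. Using (2.4) and $\frac1{n2^*}=\frac a{n^2}$, we obtain
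$$\frac{Q(\rho)}{\lambda^2}\to s^2\Phi(x_0)\int U^2-\frac{D(z,z)}{2^*}\int U^{2^*}.\tag{5.12}$$

*The boundary side of (5.3).* Suppose first that $i<m$. By (5.6), the function $\hat u(y)=\lambda'^au(\rho y)$ satisfies $\hat u\asymp|y|^{2-n}+1$ on annuli that exhaust $\mathbb R^n\setminus\{0\}$. The nonlinear term in its equation has the factor $(\rho/\lambda')^2\to0$. So $\hat u$ subconverges in $C^1_{loc}$ to a positive harmonic function on $\mathbb R^n\setminus\{0\}$.

By the theorems of Bôcher and Liouville, this limit is $\alpha|y|^{2-n}+\gamma$. The two-sided bound forces $\alpha,\gamma>0$. Evaluating the boundary integral gives
$$Q(\rho)=\big(2a^2|\mathbb S^{n-1}|\alpha\gamma+o(1)\big)(\lambda/\lambda')^a.$$
With (5.12), this yields $(\lambda/\lambda')^a=O(\lambda^2)$. If $i=m$, the same bound holds because $\lambda'=\delta$ and $a>2$.

*The centre $z$.* Take $r=\rho$ in (5.4) and divide by $\lambda$. By what we have just proved, the right side is $O(\lambda/\rho)\to0$. By (5.1) and (5.10),
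$$\lambda^{-1}|\nabla F(0)|\int_{B_\rho}u^{2^*}=o(\mu/\lambda)\big(1+\ln(\lambda/\mu)\big)\to0.$$
The remaining terms converge by dominated convergence, since their integrands are $O(|y|^{1-n})$ near $0$ and $O(|y|^{3-2n})$ at infinity. Thus
$$\int_{\mathbb R^n}\Big[H_0w\,\partial_jw-\tfrac12\partial_jP(y)(\nabla w,\nabla w)+\tfrac1{2^*}(Dy)_jw^{2^*}\Big]=0.$$
The first term integrates to zero. So does the second, because $\partial_jP$ is linear and trace-free. Hence $Dz=0$.

If $\Phi(x_0)>0$, then (5.12) now gives $Q(\rho)\ge c\lambda^2$. By (5.11), $(\lambda/\lambda')^a\ge c\lambda^2$. ∎

**Counting the bubbles.** Note that $q=1-2/a$. Lemma 5.3 implies that, for large $k$ and all $1\le i\le m$,
$$\lambda_{i+1}\ge C^{-1}\lambda_i^q,\qquad\text{and}\qquad\lambda_{i+1}\le C\lambda_i^q\ \text{ if }\Phi(x_0)>0.\tag{5.13}$$
Indeed, since $\lambda_i\le\lambda_{i+1}\le\delta$, any sequence along which $\lambda_{i+1}/\lambda_i^q$ tends to $0$ or $\infty$ has $\lambda_i\to0$.

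Put $t_i=\ln(1/\lambda_i)>0$. The first inequality in (5.13) gives $t_i\le q^{i-1}t_1+C$. So $t_i\le C$ once $i\ge m_k^*+1$. Since $t_{i+1}\le t_i-\ln2$ for $i<m$, we get $m\le m_k^*+C$.

Suppose that $\Phi(x_0)>0$. The second inequality gives $t_i\ge q^{i-1}t_1-C$. For $i=m$ it also gives $\lambda_m\ge c$. Hence $q^{m-1}t_1\le C$, that is, $m\ge m_k^*-C$. Moreover $\theta_k\asymp\bar u(\lambda_m)\asymp1$ by (5.2). This proves part 3.

**The energy.** Put $\rho_0=0$ and $\rho_i=\sqrt{\lambda_i\lambda_{i+1}}$. By (5.1) and (5.6),
$$\psi(r)\le C\min\{r/\lambda_i,\lambda_i/r\}^a\quad\text{on }[\rho_{i-1},\rho_i],$$
and $\psi(r)\le C(r/\delta)^a$ on $[\rho_m,2\delta]$. So each of these $m+1$ regions carries bounded energy, and $\mathcal E_k\le Cm_k$.

If $\lambda_{i_k}\to0$, the energy of the $i_k$-th region tends to $e(x_0)$. This follows from Lemma 5.2, (5.5) and dominated convergence. For each fixed $\lambda_*>0$, only boundedly many $\lambda_i$ exceed $\lambda_*$. Hence $\mathcal E_k/m_k\to e(x_0)$ whenever $m_k\to\infty$.

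Under (ii), the same fact shows that $\lambda_2$ cannot tend to $0$ along a subsequence. Decreasing $\delta$ then gives $m_k=1$. This proves part 2 and completes the proof of Theorem C. ∎

## 6. Proofs of Corollary D and Proposition E

**Proof of Corollary D.** By Theorems A and B, $\Phi(x_0)\ge0$ and $x_0$ is isolated.

Let $n\ge7$ and suppose $\Phi(x_0)>0$. Theorem C gives $u_k\ge c$ on $B_\delta(x_0)$ and $\mathcal E_k/m_k^*\to e(x_0)$. So both of the stated conditions fail.

Let $n\le6$. By (1.2),
$$\|u_k\|_{L^2(B_\delta(x_0))}\asymp\mu_k\sqrt{\ell_k}+\theta_k,$$
and $\mu_k\sqrt{\ell_k}=o(\omega_k)$. So the stated condition is equivalent to $\theta_k=o(\omega_k)$. By the Harnack inequality, each limit $u_\infty$ is either positive everywhere or identically zero. By (1.3), $\theta_k=o(\omega_k)$ is therefore equivalent to $\Phi(x_0)=0$.

Finally, $L^2$-concentration and (1.2) give $\theta_k^2=o(\mu_k^2\ell_k+\theta_k^2)$. Hence $\theta_k=o(\omega_k)$. ∎

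**Proof of Proposition E.** Put $t=\ln r$ and $\chi=(1+br^2)^{-c_n}$. Define $Y$ and $s$ by $r^au=\chi Y$ and $ds=\chi^{-2}dt$. Since $(p+3)c_n=1$, the radial equation becomes
$$Y_{ss}=\Gamma Y-c_0Y^p,\qquad\Gamma=\chi^4(a^2+hr^2)-\chi^3\chi_{tt}=a^2+\Phi(0)r^2+O(r^4).$$
The function $\Gamma$ is analytic in $r^2$ and does not depend on $\mu$. So it is strictly increasing on some interval $(0,r_0]$.

The quantity
$$\mathcal H=\tfrac12Y_s^2-\tfrac12\Gamma Y^2+\tfrac{c_0}{2^*}Y^{2^*}$$
tends to $0$ as $r\to0$, and satisfies $\mathcal H_s=-\frac12\Gamma_sY^2$. It is therefore negative and decreasing as long as $Y>0$ and $r\le r_0$. This keeps $Y$ and $Y_s$ bounded. It also prevents $Y$ from reaching $0$, where $\mathcal H$ would be nonnegative. ∎
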